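\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Hypergraphs of rank $k$ and edge-connectivity $k+o(k)$ are eulerian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph is {\em eulerian} if it has an {\em Euler tour}, that is, a closed walk using each edge precisely once. We determine asymptotically the edge-connectivity that forces a $k$-uniform hypergraph to be eulerian. For large $k$, every $(k+k^{5/6})$-edge-connected hypergraph with edge sizes between 3 and $k$ has an Euler tour through all of its vertices. In contrast, for every $k\ge 3$, there are $k$-edge-connected $k$-uniform hypergraphs with no Euler tour, and the existence problem is NP-complete on this class. The upper bound follows from a partition condition that applies to hypergraphs of arbitrary rank.
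\end{abstract}

\section{Introduction}

Whether a graph has an Euler tour depends on two things: connectivity, and the parity of the degrees. In a hypergraph, a walk may enter and leave an edge at any two of its vertices. Once all edges have size at least three, the degrees therefore present no evident obstruction, and it is natural to ask how much connectivity, by itself, forces an Euler tour. We give an asymptotically exact answer.

Lonc and Naroski \cite{LN} proved that recognizing eulerian $k$-uniform hypergraphs is NP-complete for each $k\ge 3$, so research has concentrated on sufficient conditions. Most of these concern designs, where Euler tours are known as {\em rank-2 universal cycles} \cite{DS}, and other hypergraphs in which all small sets of vertices are covered. \v{S}ajna and Wagner \cite{SW1} showed that, for $k\ge3$, a $k$-uniform hypergraph with at least two edges is eulerian whenever each set of $k-1$ vertices lies in an edge. Bahmanian and Shan \cite{BSh} found spanning Euler tours in hypergraphs with edge sizes between 3 and $k$ in which each triple of vertices lies in an edge, or each pair lies in $k$ edges, provided the order is large in terms of $k$ and the edge multiplicity.

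Connectivity conditions have been studied for two relaxations of the problem. The first is the {\em Euler family} of Bahmanian and \v{S}ajna \cite{BS}, in which the edges may be shared among several closed trails. Every 2-edge-connected $k$-uniform hypergraph with $k\ge 3$ has one \cite{BSh}; for earlier cases, see \cite{BS,SW2}. The second is a single closed trail that visits all vertices but may omit edges. Jaeger \cite{J} showed that every 4-edge-connected graph has such a trail. The work of Gu, Lai, and Song \cite{GLS} extends this to $2k$-edge-connected hypergraphs of rank $k$. Both proofs rest on two disjoint spanning trees, and the same idea yields Euler tours at edge-connectivity $2k$ (Remark~\ref{rem:2k}). We are not aware of a better bound for large $k$.

Our main theorem locates the threshold at $(1+o(1))k$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{description}
\item[(1)] For all sufficiently large $k$, every $(k+k^{5/6})$-edge-connected hypergraph with edge sizes between $3$ and $k$ has a spanning Euler tour.
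\item[(2)] For every $k\ge 3$, there are $k$-edge-connected $k$-uniform hypergraphs with no Euler tour. Moreover, it is NP-complete to decide whether a $k$-edge-connected $k$-uniform hypergraph is eulerian.
\end{description}
\end{thm}

Statement (1) assumes nothing about the order or about which pairs of vertices are covered, so it applies equally to very sparse hypergraphs. It comes from a more general theorem with no restriction on the rank. For a partition $P$ of the vertex set, let $e[P]$ be the set of classes that meet the edge $e$, and let $E(P)$ be the set of edges that meet at least two classes.

\begin{thm}\label{thm:partition}
There is a constant $k_0$ with the following property. Let $k\ge k_0$ be an integer, and let $H$ be a non-empty hypergraph whose edges have size at least $3$. If every partition $P$ of $V(H)$ satisfies
\begin{equation}\label{eq:hyp}
\sum_{e\in E(P)} \min\{|e[P]|,k\}\ \ge\ (k+k^{5/6})(|P|-1),
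\end{equation}
then $H$ has a spanning Euler tour.
\end{thm}

For comparison, a spanning closed trail can exist only if $|E(P)|\ge |P|$ whenever $|P|\ge 2$. After division by $k$, condition \eqref{eq:hyp} asks for $1+o(1)$ times as much, with a discount on edges that meet fewer than $k$ classes. The discount cannot be removed (Remark~\ref{rem:discount}).

A hypergraph of order $n$ as in Theorem~\ref{thm:main}(1) may have only $(1+o(1))n$ edges, so there is no room for two disjoint trees. Almost every edge must help both to connect the vertices and to correct their degrees. We arrange this by means of {\em forks}. The use of one tree for connectivity and another for parity is Jaeger's, and the repeated merging of vertex sets follows Catlin \cite{C} and \cite{GLS}. Bahmanian and Shan \cite{BSh} also begin with a spanning tree and then correct parity. Rerouting a hyperedge that is already in use appears, for rank 3, in the work of Kaiser and Vr\'ana \cite{KV}.

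Section~\ref{sec:main} derives our theorems, and two corollaries, from the results of Sections~\ref{sec:forks} and~\ref{sec:lower}. The main construction is in Section~\ref{sec:forks}, and the examples are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

A {\em hypergraph} $H=(V,E)$ consists of a finite set $V$ and a finite multiset $E$ of non-empty subsets of $V$. Parallel edges are treated as distinct objects, in graphs as well as in hypergraphs. We call $H$ {\em non-empty} if it has an edge. Its {\em rank} is the largest size of an edge, and it is {\em $k$-uniform} if all edges have size $k$. For $Y\subseteq E$, we write $H\sm Y$ for $(V,E\sm Y)$.

A {\em walk} of length $m$ is a sequence $v_0e_1v_1\ldots e_mv_m$ in which $v_{j-1}$ and $v_j$ are distinct vertices of the edge $e_j$, for each $j$. Its {\em anchors} are $v_0,\ldots,v_m$. A walk with no repeated edge is a {\em trail}. A walk is {\em closed} if $m\ge2$ and $v_0=v_m$, and {\em spanning} if every vertex is an anchor. An {\em Euler tour} is a closed trail containing all edges. Two vertices lie in the same {\em component} if a walk joins them; in particular, an isolated vertex forms a component. The {\em line graph} of $H$ has vertex set $E$, with two edges adjacent when they intersect.

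For $A\subseteq V$, let $\partial A$ be the set of edges meeting both $A$ and $V\sm A$. We say that $H$ is {\em $\lambda$-edge-connected} if $|V|\ge2$ and $|\partial A|\ge\lambda$ for every non-empty proper subset $A$ of $V$.

If $U$ is a family of disjoint subsets of $V$ and $e\in E$, we put
$$e[U]=\{x\in U: x\cap e\ne\emptyset\}.$$
The edge $e$ {\em crosses} a partition $Q$ of the family $U$ if $e[U]$ meets at least two parts of $Q$. Finally, $z^+$ stands for $\max\{z,0\}$.

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
By Theorem~\ref{thm:forks}, the hypergraph $H$ has a good fork system. By Lemma~\ref{lem:fork}, it has a spanning Euler tour.
\end{proof}

The partition condition follows from a weighted form of edge-connectivity.

\begin{cor}\label{cor:weighted}
Let $k\ge k_0$, and let $H$ be a non-empty hypergraph whose edges have size at least $3$. If
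$$\sum_{e\in\partial A}\frac{1}{\max\{|e|,k\}}\ \ge\ 1+k^{-1/6}$$
for every non-empty proper subset $A$ of $V(H)$, then $H$ has a spanning Euler tour.
\end{cor}

\begin{proof}
Let $P$ be a partition with at least two classes. An edge $e\in E(P)$ belongs to $\partial A$ for exactly $|e[P]|$ classes $A$. Since $|e[P]|\le |e|$, we have
$$\sum_{e\in E(P)}\min\{|e[P]|,k\}\ \ge \sum_{e\in E(P)}\frac{k\,|e[P]|}{\max\{|e|,k\}}
\ =\ k\sum_{A\in P}\sum_{e\in\partial A}\frac{1}{\max\{|e|,k\}}.$$
The right-hand side is at least $(k+k^{5/6})|P|$, so Theorem~\ref{thm:partition} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (1) is Corollary~\ref{cor:weighted} for hypergraphs of rank at most $k$.

There are non-hamiltonian 3-connected cubic bipartite graphs, such as the Horton graph \cite{BM}. Furthermore, hamiltonicity is NP-complete on 3-connected cubic bipartite graphs \cite{ANS}. Statement (2) thus follows from Theorem~\ref{thm:lower}.
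\end{proof}

We also obtain an asymptotically optimal replacement for the bound $2k$ of Gu, Lai, and Song. Here edges of size 1 and 2 are allowed.

\begin{cor}\label{cor:line}
For $k\ge k_0$, every $(k+k^{5/6})$-edge-connected hypergraph $H$ of rank at most $k$ has a spanning closed trail and a hamiltonian line graph.
\end{cor}

\begin{proof}
For each vertex $v$, add two new vertices $v',v''$ and at least $2k$ copies of the edge $\{v,v',v''\}$. Enlarge each original edge $e$ with $|e|\le 2$ to size 3 by adding one or both of $v',v''$, for some $v\in e$. A cut of the new hypergraph either splits a triple $\{v,v',v''\}$ or corresponds to a cut of $H$. Hence Theorem~\ref{thm:main}(1) gives a spanning Euler tour of the new hypergraph.

In this tour, replace all anchors $v',v''$ by $v$, and suppress the added edges. We get a cyclic sequence $v_0e_1v_1\ldots e_mv_0$ containing every vertex of $H$, and every edge of $H$ exactly once, in which each edge contains its two neighbouring vertices. So $e_1,\ldots,e_m$ is a Hamilton cycle of the line graph. Suppressing the edges whose two neighbouring vertices coincide leaves a spanning closed trail.
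\end{proof}

\section{Hypergraphs satisfying the partition condition}\label{sec:forks}

\subsection{The big tools}

\begin{defn}
A {\em fork system} of a hypergraph $H=(V,E)$ assigns to each edge $e$ vertices $a_e,b_e,c_e\in e$ with $c_e\notin\{a_e,b_e\}$. We allow $a_e=b_e$.

Its {\em parity graph} has vertex set $V$, and an edge $a_eb_e$ for each $e$ with $a_e\ne b_e$. A {\em selection} is a graph on $V$ obtained by taking, for each $e\in E$, one of the edges $c_ea_e$ and $c_eb_e$. The fork system is {\em good} if the parity graph and all selections are connected.
\end{defn}

\begin{lem}\label{lem:fork}
A non-empty hypergraph with a good fork system has a spanning Euler tour.
\end{lem}

\begin{proof}
Take the selection with edges $c_ea_e$, and let $O$ be its set of vertices of odd degree. Since $|O|$ is even and the parity graph is connected, the parity graph has a subgraph $J$ whose set of odd-degree vertices is $O$. For each edge $a_eb_e$ of $J$, replace $c_ea_e$ by $c_eb_e$; this changes the parity of the degree at $a_e$ and $b_e$ only. The resulting selection is connected and has all degrees even. An Euler tour of this graph is a spanning Euler tour of the hypergraph.
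\end{proof}

\begin{rem}\label{rem:2k}
Let $H$ be $2k$-edge-connected, with edge sizes between 3 and $k$. Then $|E(P)|\ge 2(|P|-1)$ for all partitions $P$. By a theorem of Frank, Kir\'aly, and Kriesell \cite{FKK}, this implies that $H$ has two disjoint sets of edges, each of which becomes a spanning tree on $V$ when its edges are shrunk to suitable pairs. Use the pairs of the first tree as $\{c_e,a_e\}$, with $b_e=a_e$, and those of the second as $\{a_e,b_e\}$. Any completion of these choices is a good fork system, so $H$ is eulerian.
\end{rem}

Our second tool is a matroidal form of the topological Hall theorem. A set of vertices of a graph is {\em stable} if no two of them are adjacent.

\begin{thm}[Aharoni and Berger \cite{AB}]\label{thm:AB}
Let $\Gamma$ be a simple graph with vertex set $X$, and let $M$ be a matroid on $X$ with rank function $\rho$. Suppose that
$$\rho(X)-\rho(X\sm S)\le |Z|/2$$
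whenever $Z\subseteq S\subseteq X$ and every vertex of $S$ has a neighbour in $Z$. Then some base of $M$ is stable in $\Gamma$.
\end{thm}

This statement combines two standard results on the parameter $\eta$, the topological connectivity plus two. First, a simplicial complex $\mathcal C$ on $X$ contains a base of $M$ if $\eta(\mathcal C[S])\ge\rho(X)-\rho(X\sm S)$ for all $S\subseteq X$ \cite{AB}. Second, if $\mathcal C$ is the complex of stable sets of $\Gamma$, then $\eta(\mathcal C[S])$ is at least half the total domination number of $\Gamma[S]$ \cite{AB,Mes}. Both are recalled in \cite{Wd}.

We also use Hall's theorem, the integral max-flow min-cut theorem, and the following forms of the Chernoff bound and the Local Lemma; see \cite{AS,DP}.

\begin{lem}\label{lem:prob}
\leavevmode
\begin{description}
\item[(1)] Let $\xi$ be a sum of independent random variables with values in $[0,a]$, let $m$ be its mean, and let $0<\delta<1$. Then $\Pr(|\xi-m|>\delta m)\le 2\exp(-\delta^2m/(3a))$.
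\item[(2)] Consider finitely many events, each determined by some members of a family of independent random variables. Suppose each event has probability at most $p$ and shares variables with at most $q$ others. If $3p(q+1)\le1$, then with positive probability none of the events occurs.
\end{description}
\end{lem}

\subsection{Technical lemmas}

For the rest of Section~\ref{sec:forks}, let $k$ be sufficiently large, and let $H=(V,E)$ satisfy the hypotheses of Theorem~\ref{thm:partition}. Put
$$\eps=k^{-1/6},\quad \lambda=(1+\eps)k,\quad L=\lceil 10^5/\eps\rceil,\quad D=\lfloor k/L^2\rfloor,\quad d=\lfloor\lambda-2DL\rfloor.$$
Then $L=\Theta(k^{1/6})$, $D=\Theta(k^{2/3})$, and $DL\le 10^{-5}\eps k$, so
\begin{equation}\label{eq:const}
D\ge L,\qquad D^2L\ge kL\ge\lambda,\qquad (1+0.9\eps)k\le d\le 2k.
\end{equation}
All implied constants are absolute; in particular, they do not depend on $H$.

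The plan is to merge the vertices of $H$ into a single class in a sequence of steps. At each step, the classes being merged are divided into {\em core} and {\em outer} ones. Outer classes are attached to the core at a cost of about one edge each. The core is joined up less economically, but the edges this needs are so few that their other uses can be passed to spare edges.

The first lemma supplies one step. Its choice of a minimal set, with a concave correction term, is in the spirit of Mader's method for finding highly connected subgraphs \cite{Ma}.

\begin{lem}\label{lem:step}
Let $P$ be a partition of $V$ with $|P|\ge2$. There exist $U\subseteq P$ with $|U|\ge 2$, and $F\subseteq E(P)$, for which one of the following holds.
\begin{description}
\item[(D)] Every edge of $F$ is contained in $\bigcup U$, and every partition $Q$ of $U$ is crossed by at least $L(|Q|-1)$ edges of $F$.
\item[(W)] There are sets $e'\subseteq e[U]$, for $e\in F$, with the following properties, where $P'$ is obtained from $P$ by merging the classes in $U$.
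\begin{description}
\item[(W1)] For all $e\in F$, we have $|e'|>D$ and
$$\min\{|e[P']|,k\}=\min\{|e[P]|,k\}-(|e'|-1).$$
\item[(W2)] Each $x\in U$ belongs to $e'$ for at least $d$ edges $e\in F$.
\item[(W3)] If a partition $Q$ of $U$ has $t$ parts of size at least $D$, then the sum of $|e'|$ over the edges $e\in F$ crossing $Q$ is at least $kL(t-1)$.
\end{description}
\end{description}
\end{lem}

\begin{proof}
Let $p=|P|$.

{\sc Case 1: $|E(P)|\ge L(p-1)$.}

For $A\subseteq P$, let $m(A)$ be the number of edges of $E(P)$ contained in $\bigcup A$. Choose $U\subseteq P$ minimal such that $|U|\ge2$ and $m(U)\ge L(|U|-1)$, and let $F$ be the set of edges counted by $m(U)$. Every non-empty proper subset $A$ of $U$ has $m(A)\le L(|A|-1)$. So a partition $Q$ of $U$ with at least two parts is crossed by $m(U)-\sum_{A\in Q}m(A)\ge L(|Q|-1)$ edges of $F$, and (D) holds.

{\sc Case 2: $|E(P)|< L(p-1)$.}

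For $e\in E(P)$ and $A\subseteq P$, define
$$D_e=D+(|e[P]|-k)^+,\qquad \Delta_e(A)=(|e[A]|-D_e)^+,\qquad \Psi(A)=\sum_{e\in E(P)}\Delta_e(A).$$
Let $\mu=\lambda-DL$ and $\psi(s)=\mu s-DL\min\{s,D\}$. Then $\psi(0)=0$, and $\psi(s+1)-\psi(s)\ge d$ for all integers $s\ge0$.

By \eqref{eq:hyp}, we have $\lambda(p-1)\le p|E(P)|<pL(p-1)$, whence $p>\lambda/L\ge D$. Also $\Delta_e(P)\ge\min\{|e[P]|,k\}-D$. Using \eqref{eq:hyp} and \eqref{eq:const}, we get
$$\Psi(P)\ge\lambda(p-1)-D|E(P)|\ge\mu(p-1)\ge\mu p-D^2L=\psi(p).$$
We may therefore choose a minimal non-empty $U\subseteq P$ with $\Psi(U)\ge\psi(|U|)$. Every proper subset $A$ of $U$ satisfies $\Psi(A)\le\psi(|A|)$. Let $F=\{e\in E(P):\Delta_e(U)>0\}$. Since $\Psi(U)>0$, the set $F$ is non-empty, and so $|U|>D$.

For every non-empty $S\subseteq U$, we have $\Delta_e(U\sm S)=(\Delta_e(U)-|e[S]|)^+$. Hence
\begin{equation}\label{eq:hall}
\sum_{e\in F}\min\{|e[S]|,\Delta_e(U)\}=\Psi(U)-\Psi(U\sm S)\ge\psi(|U|)-\psi(|U|-|S|)\ge d|S|.
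\end{equation}
Form a network with an arc of capacity $d$ from the source to each $x\in U$, an arc of capacity 1 from $x$ to $e\in F$ whenever $x\in e[U]$, and an arc of capacity $\Delta_e(U)$ from each $e\in F$ to the sink. By \eqref{eq:hall}, every cut has capacity at least $d|U|$. An integral maximum flow gives, for each $e\in F$, a subset of $e[U]$ of size at most $\Delta_e(U)$, such that each $x\in U$ lies in $d$ of these subsets. As $|e[U]|=\Delta_e(U)+D_e$, we can enlarge the subset for $e$ to a set $e'\subseteq e[U]$ of size exactly $\Delta_e(U)+D$. Then (W2) holds.

For $e\in F$, we have $|e[U]|=|e'|+(|e[P]|-k)^+$, and so
$$|e[P']|=|e[P]|-|e[U]|+1=\min\{|e[P]|,k\}-|e'|+1.$$
This number is at most $k$, which proves (W1).

For (W3), we may assume $t\ge2$. All parts of $Q$ are then proper subsets of $U$, so
$$\Psi(U)-\sum_{A\in Q}\Psi(A)\ge\psi(|U|)-\sum_{A\in Q}\psi(|A|)\ge D^2L(t-1)\ge kL(t-1).$$
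An edge contributes to the left-hand side only if it lies in $F$ and crosses $Q$. In that case it contributes at most $\Delta_e(U)\le|e'|$.
\end{proof}

Starting from the partition $P_0$ into singletons, apply Lemma~\ref{lem:step} repeatedly. {\em Step $i$} applies it to $P_{i-1}$ and produces sets $U_i$ and $E_i$, in the roles of $U$ and $F$. Merging the classes in $U_i$ gives $P_i$. We stop on reaching $\{V\}$. Call a step {\em dense} if it uses (D), and {\em wide} if it uses (W). For a wide step $i$, write $e^i$ for the set $e'$.

The members of $U_i$ are the {\em nodes} of step $i$. Each node belongs to just one step. Let $H_i$ be the hypergraph with vertex set $U_i$ and an edge $e[U_i]$ for each $e\in E_i$. We refer to this edge of $H_i$ simply as $e$.

An edge belongs to $E_i$ for at most one dense step $i$, since afterwards it lies inside a class. An edge may take part in many wide steps, but
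\begin{equation}\label{eq:load}
\sum_{i \text{ wide},\ e\in E_i}|e^i|\ \le\ (1+1/L)k\qquad\text{for all } e\in E.
\end{equation}
Indeed, $\min\{|e[P_i]|,k\}$ is non-increasing in $i$ and lies between 1 and $k$. By (W1), the numbers $|e^i|-1$ thus have sum less than $k$. Each of them is at least $D\ge L$, so there are at most $k/L$ of them.

For each node $x$ of a wide step $i$, use (W2) to partition $\{e\in E_i:x\in e^i\}$ into sets of size at least $d$ and less than $2d$. These are the {\em bundles} of $x$, and of step $i$. Bundles of different nodes are regarded as different. An edge $e\in E_i$ lies in exactly $|e^i|$ bundles of step $i$. By \eqref{eq:const} and \eqref{eq:load}, each bundle has fewer than $4k$ edges, and each edge lies in at most $2k$ bundles altogether.

\begin{lem}\label{lem:levels}
The bundles can be given levels in $\{0,\ldots,L-1\}$ so that the following holds. For every wide step $i$, edge $e\in E_i$, and level $j$, the number $n(e,i,j)$ of bundles of step $i$ and level $j$ containing $e$ satisfies
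$$0<n(e,i,j)\le(1+1/L)\,|e^i|/L.$$
\end{lem}

\begin{proof}
Choose the levels independently and uniformly at random. Then $n(e,i,j)$ is binomial with mean $m=|e^i|/L>D/L$. By Lemma~\ref{lem:prob}(1), the event $|n(e,i,j)-m|>m/L$ has probability at most $2\exp(-D/(3L^3))=\exp(-\Omega(k^{1/6}))$. It depends on at most $2k$ bundles, each of which is involved in at most $4kL$ such events. By Lemma~\ref{lem:prob}(2), all these events can be avoided.
\end{proof}

Fix such levels. The {\em core} nodes are all nodes of dense steps, together with those nodes of wide steps that have a bundle of level 0. Let $W_i$ be the set of core nodes of step $i$. By Lemma~\ref{lem:levels},
\begin{equation}\label{eq:core}
\text{every edge of $H_i$ contains a node of $W_i$.}
\end{equation}
In particular, $W_i\ne\emptyset$. The remaining nodes are {\em outer}. For each outer node $x$, fix one of its bundles $\beta(x)$, and let $\ell(x)\in\{1,\ldots,L-1\}$ be the level of that bundle.

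The next lemma says that the cores are hard to disconnect, even when all steps are considered at once.

\begin{lem}\label{lem:components}
For $Y\subseteq E$, let $c_i(Y)$ be the number of components of $H_i\sm (Y\cap E_i)$ that contain a core node. Then
$$\sum_i\big(c_i(Y)-1\big)\le\frac{4|Y|}{L}.$$
\end{lem}

\begin{proof}
Let $Q_i$ be the partition of $U_i$ into the components of $H_i\sm(Y\cap E_i)$. Every edge of $E_i$ crossing $Q_i$ lies in $Y$.

If step $i$ is dense, then $c_i(Y)-1\le|Y\cap E_i|/L$ by (D). So the dense steps contribute at most $|Y|/L$ in total.

Suppose step $i$ is wide, and put $s_i=\sum_{e\in Y\cap E_i}|e^i|$. Let $t_i$ be the number of components that contain an edge, and $z_i$ the number of isolated core nodes. Each component containing an edge has more than $D$ nodes, so (W3) gives $t_i-1\le s_i/(kL)$. Each isolated core node has a bundle of level 0, and this bundle is contained in $Y$. Hence
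$$kz_i\le dz_i\le\sum_{e\in Y\cap E_i}n(e,i,0)\le(1+1/L)s_i/L.$$
Thus $c_i(Y)-1=t_i-1+z_i\le(2+1/L)s_i/(kL)$. By \eqref{eq:load}, the wide steps contribute at most $(2+1/L)(1+1/L)|Y|/L\le3|Y|/L$.
\end{proof}

\subsection{Attaching the outer nodes}

Each outer node $x$ will use an edge $g(x)$ for connectivity and an edge $h(x)$ for parity. An edge may serve two different nodes in these two ways. We also give $x$ a short list $R(x)$ of replacement edges.

\begin{lem}\label{lem:outer}
There are maps $g,h$ from the set of outer nodes to $E$, and sets $R(x)\subseteq E$, such that the following hold for all outer nodes $x,y$.
\begin{description}
\item[(1)] The maps $g$ and $h$ are injective, and $g(x),h(x)\in\beta(x)$.
\item[(2)] If $g(x)=h(y)$, then $x$ and $y$ belong to the same step, and $\ell(y)=\ell(x)-1$.
\item[(3)] The set $R(x)$ consists of six edges of $\beta(x)$, none of which is a value of $g$ or $h$. Each edge lies in at most $49/\eps$ of these sets.
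\end{description}
\end{lem}

\begin{proof}
Let $K=(1+\eps/2)k$. Give each edge $e$, independently, at most one label. For every wide step $i$ with $e\in E_i$, and every $j\in\{1,\ldots,L\}$, the label is $(i,j)$ with probability $|e^i|/(LK)$. By \eqref{eq:load}, these probabilities sum to at most
$$\frac{1+1/L}{1+\eps/2}\le1-\frac{\eps}{3}.$$
With the remaining probability, $e$ receives no label and is called {\em spare}.

For a bundle $\beta$ of step $i$ and $j\in\{1,\ldots,L\}$, let $\omega(\beta,j)$ be the sum of $L/|e^i|$ over the edges $e\in\beta$ with label $(i,j)$. This is a sum of independent variables with values in $[0,L/D]$. Its mean is $|\beta|/K\ge d/K\ge1+\eps/3$. Since $(1-\eps/4)(1+\eps/3)\ge1+1/L$, Lemma~\ref{lem:prob}(1) gives
$$\Pr\big(\omega(\beta,j)<1+1/L\big)\le2\exp\Big(-\frac{\eps^2D}{48L}\Big)=\exp(-\Omega(k^{1/6})).$$
The number of spare edges in $\beta$ has mean at least $\eps k/3$, so it is below $\eps k/4$ with probability $\exp(-\Omega(\eps k))$. Each of these events shares variables with at most $4k\cdot2k\cdot(L+1)$ others. By Lemma~\ref{lem:prob}(2), we may fix the labels so that $\omega(\beta,j)\ge1+1/L$ for all $\beta$ and $j$, and every bundle has at least $\eps k/4$ spare edges.

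Take a wide step $i$, a level $j\in\{1,\ldots,L-1\}$, and $j'\in\{j,j+1\}$. Form a bipartite graph between the outer nodes $x\in U_i$ with $\ell(x)=j$ and the edges $e$ with label $(i,j')$. Join $x$ to $e$ if $e\in\beta(x)$, and give this pair the weight
$$\frac{L}{(1+1/L)|e^i|}.$$
The total weight at $x$ is $\omega(\beta(x),j')/(1+1/L)\ge1$. The total weight at $e$ is at most 1, by Lemma~\ref{lem:levels}. Hall's condition follows, so there is a matching covering all these nodes $x$.

Use the matchings with $j'=j$ to define $g$, and those with $j'=j+1$ to define $h$. For $x\in U_i$, the edges $g(x)$ and $h(x)$ have labels $(i,\ell(x))$ and $(i,\ell(x)+1)$, respectively. This gives (1) and (2).

Finally, let each outer node $x$ spread a weight of 6 evenly over the spare edges of $\beta(x)$. Each of them receives at most $24/(\eps k)\le1$ from $x$, so no edge receives more than $48/\eps$ in total. By the integrality of network flows, each $x$ can be assigned six distinct spare edges of $\beta(x)$, with no edge assigned more than $\lceil48/\eps\rceil\le49/\eps$ times. This gives (3).
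\end{proof}

\subsection{Joining the core nodes}

A {\em link} of step $i$ is a trail of length 1 or 2 in $H_i$ whose ends are distinct core nodes. Links of different steps are regarded as different. Let $\Lambda_i$ be the graph on $W_i$ that has one edge for each link of step $i$, joining its ends.

The {\em shadow} of an edge $e\in E$ consists of $e$ itself and the members of $R(x)$, for all outer nodes $x$ with $e\in\{g(x),h(x)\}$. The shadow of a link is the union of the shadows of its edges. By Lemma~\ref{lem:outer}, the shadow of an edge has at most 13 members, and each edge lies in the shadows of at most $1+98/\eps\le100/\eps$ edges. Consequently,
\begin{equation}\label{eq:shadow}
\text{the shadow of a link meets the shadows of at most $2600/\eps$ edges.}
\end{equation}

\begin{lem}\label{lem:links}
One can choose a red and a blue spanning tree in each graph $\Lambda_i$ so that no link is chosen twice, and the chosen links, over all steps, have pairwise disjoint shadows.
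\end{lem}

\begin{proof}
Let $Y\subseteq E$. We first show that the links containing no edge of $Y$ form a spanning subgraph of $\Lambda_i$ with at most $c_i(Y)$ components.

Suppose that core nodes $x_0$ and $x_m$ are joined by a trail $x_0e_1x_1\ldots e_mx_m$ of $H_i$ avoiding $Y$. By \eqref{eq:core}, we can choose a core node $w_j$ in each $e_j$. Consider two consecutive terms of the sequence $x_0,w_1,\ldots,w_m,x_m$. They are equal, or they lie in a common edge $e_j$, or they are the ends of a link $w_je_jx_je_{j+1}w_{j+1}$. So $x_0$ and $x_m$ are connected by links avoiding $Y$, as required. Taking $Y=\emptyset$ and applying Lemma~\ref{lem:components}, we also see that each $\Lambda_i$ is connected.

Let $X$ consist of a red and a blue copy of every link. Let $M$ be the matroid on $X$ that is the direct sum of the cycle matroids of the red and blue copies of all the graphs $\Lambda_i$. Its bases are the unions of a red and a blue spanning tree from each $\Lambda_i$, and its rank is $\rho(X)=2\sum_i(|W_i|-1)$. Let $\Gamma$ be the graph on $X$ in which distinct elements are adjacent if their shadows meet. The two copies of any link are adjacent. It therefore suffices to verify the hypothesis of Theorem~\ref{thm:AB}.

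Let $Z\subseteq S\subseteq X$, where every member of $S$ has a neighbour in $Z$. Let $Y$ be the set of edges whose shadows meet the shadow of some member of $Z$. By \eqref{eq:shadow}, we have $|Y|\le2600|Z|/\eps$. Every member of $S$ contains an edge of $Y$, so $X\sm S$ contains both copies of every link that avoids $Y$. Hence $\rho(X\sm S)\ge2\sum_i(|W_i|-c_i(Y))$. Lemma~\ref{lem:components} now yields
$$\rho(X)-\rho(X\sm S)\le2\sum_i\big(c_i(Y)-1\big)\le\frac{8|Y|}{L}\le\frac{20800}{\eps L}|Z|\le\frac{|Z|}{2}.\qedhere$$
\end{proof}

\begin{thm}\label{thm:forks}
The hypergraph $H$ has a good fork system.
\end{thm}

\begin{proof}
Choose red and blue links as in Lemma~\ref{lem:links}. We first modify $g$ and $h$ so that none of their values lies on a chosen link.

A chosen link has at most two edges, so at most four values $g(x)$ or $h(x)$ lie on it. Replace these in turn, each by an edge of the corresponding set $R(x)$. We avoid the edges of the link and the at most three replacements already made for it; this is possible since $|R(x)|=6$. Each replacement lies in the shadow of this link. Hence it neither lies on another chosen link nor serves as a replacement for one. It was also not a value of $g$ or $h$ originally. So Statements (1) and (2) of Lemma~\ref{lem:outer} remain true after all the replacements.

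We now define the forks. Recall that the nodes of one step are disjoint subsets of $V$, and that all edges have at least three vertices.

Suppose $e$ lies on a chosen link, between the anchors $u$ and $v$. There is only one such link.
\begin{itemize}
\item If the link is red, choose $c_e\in e\cap u$ and $a_e=b_e\in e\cap v$.
\item If the link is blue, choose $a_e\in e\cap u$ and $b_e\in e\cap v$, and let $c_e$ be a third vertex of $e$.
\end{itemize}
Next, suppose $e$ is a value of $g$ or $h$, at a node of step $i$. Then $e\in E_i$, and by \eqref{eq:core}, the edge $e$ meets some $w\in W_i$. Choose $b_e\in e\cap w$.
\begin{itemize}
\item If $e=g(x)=h(y)$, then $x,y,w$ are distinct nodes of step $i$. Choose $c_e\in e\cap x$ and $a_e\in e\cap y$.
\item If $e=g(x)$ and $e$ is not a value of $h$, choose $c_e\in e\cap x$ and put $a_e=b_e$.
\item If $e=h(y)$ and $e$ is not a value of $g$, choose $a_e\in e\cap y$, and let $c_e$ be a third vertex of $e$.
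\end{itemize}
All other edges receive arbitrary forks.

Let $G$ be the parity graph or any selection. We prove by induction on $i$ that every class of $P_i$ lies within one component of $G$. This is trivial for $i=0$. Assume it for $i-1$, so that each node of $U_i$ lies within one component. We must show that all nodes of $U_i$ lie in the same component.

Suppose $G$ is the parity graph. Consecutive anchors of a blue link are joined by an edge of $G$. Since the blue links form a spanning tree of $\Lambda_i$, all nodes of $W_i$ lie in one component. Each outer node $y\in U_i$ is joined to a node of $W_i$ by the edge of $G$ arising from $h(y)$.

Suppose $G$ is a selection. In the same way, the red links place all nodes of $W_i$ in one component. For an outer node $x\in U_i$, the edge of $G$ arising from $g(x)$ joins $x$ either to a node of $W_i$, or to an outer node $y\in U_i$ with $\ell(y)=\ell(x)-1$. By induction on $\ell(x)$, all outer nodes of $U_i$ lie in the component containing $W_i$.

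This completes the induction on $i$. The last partition is $\{V\}$, so $G$ is connected.
\end{proof}

\section{Hypergraphs of edge-connectivity $k$}\label{sec:lower}

The following reduction uses a vertex replacement of the kind introduced by Meredith \cite{Me}.

\begin{thm}\label{thm:lower}
Fix $k\ge3$. From a $3$-connected cubic bipartite graph $B$, one can construct in polynomial time a $k$-edge-connected $k$-uniform hypergraph $H$ with the following properties. If $B$ is hamiltonian, then $H$ has a spanning Euler tour. Otherwise, $H$ has neither an Euler tour nor a spanning closed trail.
\end{thm}

\begin{proof}
Kaiser and \v{S}krekovski \cite{KS} proved that every 3-connected cubic graph has a 2-factor meeting all edge cuts of size 3 or 4. Boyd, Iwata, and Takazawa \cite{BIT} showed that one can be found in polynomial time. Let $F$ be such a 2-factor of $B$.

Write $k=3q+s$ with $s\in\{0,1,2\}$. Form a graph $B^*$ by taking $q$ copies of each edge of $B$. If $s=1$, add one more copy of each edge outside $F$; if $s=2$, add one more copy of each edge of $F$. Then $B^*$ is $k$-regular.

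Every cut of $B$ has an even number of edges in $F$. So a cut of size 3 has exactly two, and it has size $k$ in $B^*$. A cut of size 4 has size at least $4q\ge3q+1$ in $B^*$, and at least $4q+2$ if $s=2$. Any larger cut has size at least $5q\ge3q+2$ in $B^*$. Thus $B^*$ is $k$-edge-connected.

Let $\{X,Y\}$ be the bipartition of $B$. For each $y\in Y$, take a set $Z_y$ of $k-1$ new vertices. Let $H_0$ have vertex set $X\cup\bigcup_{y\in Y}Z_y$. For each edge $xy$ of $B^*$ with $x\in X$, give $H_0$ an edge $\{x\}\cup Z_y$, which we say {\em belongs to} $y$. Then $H_0$ is $k$-uniform, with $k|Y|$ vertices and $k|Y|$ edges. A cut that splits some $Z_y$ contains the $k$ edges belonging to $y$, and every other cut corresponds to a cut of $B^*$. So $H_0$ is $k$-edge-connected.

Obtain $H$ from $H_0$ as follows. For each vertex $v$ of $H_0$, add $k-1$ new vertices, and $k$ copies of the edge consisting of $v$ and these vertices. Call the added edges {\em pendant}. The hypergraph $H$ is again $k$-uniform and $k$-edge-connected.

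Suppose $B$ has a Hamilton cycle. Replace each segment $xyx'$, where $y\in Y$, by a trail from $x$ to $x'$ that uses all $k$ edges belonging to $y$ and has the vertices of $Z_y$ as its internal anchors. This gives a spanning Euler tour of $H_0$. At each anchor, insert a closed trail through the corresponding $k$ pendant edges and $k-1$ new vertices. The result is a spanning Euler tour of $H$.

Conversely, suppose $H$ has an Euler tour or a spanning closed trail. It can reach the pendant edges at $v$ only through the anchor $v$. Deleting its excursions along pendant edges therefore leaves a spanning closed trail $T$ of $H_0$. Since $H_0$ has equally many vertices and edges, $T$ uses every edge and passes through every vertex exactly once.

For $y\in Y$, the $k$ edges belonging to $y$ have $2k$ incidences with their neighbouring anchors on $T$. Exactly $2(k-1)$ of these are at $Z_y$, so exactly two are at $X$. Now cut $T$ at its anchors in $X$. Each piece consists of edges belonging to a single $y$, and by the count just made, each $y\in Y$ accounts for exactly one piece. Replacing each piece by its vertex $y$ gives a Hamilton cycle of $B$.
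\end{proof}

\begin{rem}\label{rem:discount}
In Theorem~\ref{thm:partition}, condition \eqref{eq:hyp} cannot be replaced by $|E(P)|\ge\gamma(|P|-1)$ for any constant $\gamma<2$. Let $t\ge3$ be odd, and put $\gamma=2t/(t+1)$. Any $j\ge1$ vertices of $K_{2,t}$ span at most $\gamma(j-1)$ edges, so $|E(P)|\ge\gamma(|P|-1)$ for every partition $P$ of its vertices. However, a spanning closed trail of $K_{2,t}$ would use all edges, which is impossible as $t$ is odd. Apply the construction in the proof of Corollary~\ref{cor:line}, with sufficiently many copies of each new edge. This gives a non-eulerian 3-uniform hypergraph satisfying the same inequalities.
\end{rem}

Let $f(k)$ be the least integer such that all $f(k)$-edge-connected $k$-uniform hypergraphs are eulerian. We have shown that $k+1\le f(k)\le2k$ for all $k\ge3$, and that $f(k)\le\lceil k+k^{5/6}\rceil$ for large $k$. We have not optimized the exponent $5/6$ or the constant $k_0$. Our method does not determine the exact value of $f(k)$, and we leave open whether $f(k)=k+1$.

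\end{document}
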